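\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Diffb}{\operatorname{Diff}_{\mathrm{b}}}
\newcommand{\bff}{\mathrm{bf}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\zf}{\mathrm{zf}}
\newcommand{\phg}{\mathrm{phg}}
\newcommand{\Xres}{X^+_{\mathrm{res}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Polyhomogeneity of the low energy resolvent by commutation}
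\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sussman proved that, on an asymptotically conic manifold of dimension $d\geq 3$, the limiting resolvent of a short-range Schr\"odinger-type operator, applied to a Schwartz function, has full asymptotic expansions in every low energy regime. We give a short proof of this theorem under the same hypotheses. An integration by parts replaces the microlocal resolvent estimate. A single commutator argument, the same at both low energy faces, replaces the construction of quasimodes. No model operator is inverted and no index set is computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A wave of frequency $\sigma$ scattering off a potential involves two lengths, the size of the potential and the wavelength $1/\sigma$. As $\sigma\to0^+$ these separate, and no single series describes the wave everywhere. One needs an expansion for bounded radius $r$, another for $r\sim1/\sigma$, and a third for $r\gg1/\sigma$. One also needs to know that the three fit together. Such information controls the long-time behavior of the wave and Schr\"odinger equations; see \cite{JK,Hin,LS}.

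On asymptotically conic manifolds, the Schwartz kernel of the low energy resolvent was analyzed by Guillarmou--Hassell--Sikora \cite{GHS}. Vasy \cite{VasLA,Vas0} proved uniform estimates for the conjugated resolvent by second microlocalization. Hintz \cite{Hin} combined those estimates with an iterative construction to find the first terms of the expansion, and deduced Price's law. Sussman \cite{Sus} refined the iteration and carried it to all orders. Our purpose is to prove Sussman's theorem by a shorter and more elementary route.

\subsection{Main result}
Let $X$ be an asymptotically conic manifold of dimension $d\geq3$, with boundary-defining function $\rho=1/r$. The three regimes above correspond to the faces $\zf$, $\tf$, $\bff$ of
\[
\Xres=[[0,\infty)_\sigma\times X;\{0\}\times\partial X],
\]
which are the lift of $\{\sigma=0\}$, the front face, and the lift of $\{\rho=0\}$, respectively.

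We consider the admissible families $P(\sigma)$ of \cite{Sus}, recalled in \S\ref{sec:setup}. They include the conjugated spectral families of short-range Schr\"odinger operators, and they need not be symmetric. The limiting resolvents are
\begin{equation}\label{eq:R}
R(\sigma^2\pm i0)=e^{\pm i\sigma\varphi}P(\mp\sigma)^{-1}e^{\mp i\sigma\varphi},\qquad \varphi=r+\tfrac12\mathfrak m\log r .
\end{equation}
The real constant $\mathfrak m$ is determined by the metric, but its value will not matter. As in \cite{Sus}, we assume that there is no bound state or resonance at zero energy and that the Sommerfeld problem defining the inverse in \eqref{eq:R} is well posed. These are hypotheses (H0) and (H1) of \S\ref{ss:Somm}.

\begin{theorem}[{\cite[Theorem 1]{Sus}}]\label{thm:A}
Under these hypotheses, if $f\in\mathcal S(X)$, then $R(\sigma^2\pm i0)f=e^{\pm i\sigma\varphi}u$ with $u$ polyhomogeneous on $\Xres$.
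\end{theorem}

We also prove the more precise version, \cite[Theorem 3]{Sus}, in which the forcing depends on $\sigma$ and the leading orders are specified. It is contained in Theorem~\ref{thm:main} below and the remark following it.

\subsection{Method of proof and outline}
The proof in \cite{Sus} inverts model operators at $\zf$ and $\tf$, applies the inverses alternately while following the index sets, sums the resulting series asymptotically, and removes the error using the estimate of \cite{Vas0}. We work with the exact solution throughout, in three steps.
\begin{itemize}
\item In \S\ref{sec:setup} we bound the solution uniformly down to $\sigma=0$, by integrating by parts.
\item In \S\ref{sec:bf} we deduce that it is conormal at $\zf$ and $\tf$ and, after rescaling, smooth at $\bff$.
\item In \S\ref{sec:step} we show that it can be expanded a little further at either one of $\zf,\tf$. Repeating this gives the theorem, in \S\ref{sec:main}.
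\end{itemize}
Appendix~\ref{sec:app} proves the two classical facts about regular singular equations that we need. Beyond these we use only textbook facts: interior elliptic estimates, the basic properties of Sobolev spaces, the spectral theorem on $\partial X$, and Mellin inversion. No result of \cite{Sus,Hin,VasLA,Vas0} is used. The intermediate lemmas of \cite{Sus} also track index sets harmonic by harmonic. That information is not part of the statements above, and we do not reproduce it.

The ingredients have a history. The conjugated point of view is that of \cite{VasLA}. Our multiplier goes back to Morawetz--Ludwig \cite{ML} and Ikebe--Sait\=o \cite{IS}, and is the fixed-frequency form of the $r^p$ multiplier of Dafermos--Rodnianski \cite{DR}. The favorable term produced by commuting it with derivatives is familiar from red-shift and higher order $r^p$ estimates \cite{DRlec,AAG}. Fang--Apetroaie \cite{FA} recently used multipliers to prove low frequency resolvent estimates on an extremal black hole, and then obtained a partial expansion by Hintz's iteration. Testing for an expansion with polynomials in a normal vector field is a device of Melrose \cite{Mel92}. Kadar--Kehrberger \cite{KK} commute with scaling fields in a related way to propagate polyhomogeneity for wave equations near spacelike infinity. Finally, rewriting an expansion in powers of $\sigma$, as we do in \eqref{eq:sigma}, is taken from \cite{Sus}. What we contribute is the arrangement of these ideas into a proof that needs no approximate solutions.

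\subsection{A central mechanism}
Put $\psi=r^{(d-1)/2}u$ and $t=\log r$. On an exact cone the equation for $\psi$ is $\calP\psi=F$, where $\calP=2i\sigma r\partial_t+B_0$ and $B_0$ does not depend on $\sigma$. The first term contributes nothing to $\Re\langle\calP\psi,\partial_t\psi\rangle$. This is why the estimate is uniform.

Next, let $h$ be a defining function of $\zf$ or $\tf$. A finite sum of terms $h^z\log^kh$ is the same thing as a solution of $p(h\partial_h)v=0$ for some nonzero polynomial $p$. Now $h\partial_h$ commutes with $\calP$ modulo $O(h)$. So if $p(h\partial_h)$ removes the leading terms of $F$, the estimate shows that it also improves $\psi$, and hence $\psi$ has leading terms of the same kind. The estimate requires the orders at the two faces to be close, so we treat the faces in turn. New exponents and logarithms enter at the corner: a coefficient found at one face has its own expansion at the other, and subtracting it changes the forcing there.

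\section{Geometric setup and the admissible operators}\label{sec:setup}

Let $X$ be a compact manifold with boundary $Y$, with a collar $[0,1)_\rho\times Y$, and extend $\rho$ to a boundary-defining function. Write $r=1/\rho$, $t=\log r$ and $\hat r=\sigma r$. Let $g$ be a Riemannian metric on $X^\circ$ such that, near $Y$, the tensor $r^{-2}g-(dt^2+g_Y)$ is $\rho$ times a quadratic form in $dt,dy$ with coefficients smooth on $X$. Here $g_Y$ is a metric on $Y$. Laplacians are nonnegative.

\subsection{Notation}\label{ss:not}
The algebra $\Diffb(X)$ is generated by smooth functions and the smooth vector fields tangent to $Y$. Near $Y$ these are spanned by $\partial_t=-\rho\partial_\rho$ and the $\partial_y$. We write $u\in\calA^\alpha(X)$ if $Au=O(\rho^\alpha)$ for all $A\in\Diffb(X)$.

The faces of $\Xres$ have defining functions
\[
\rho_\bff=\frac{\rho}{\sigma+\rho},\qquad\rho_\tf=\sigma+\rho,\qquad\rho_\zf=\frac{\sigma}{\sigma+\rho}.
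\]
Away from $\bff$ we have $\Xres=[0,\infty)_{\hat r}\times X$. Near $\bff$, coordinates are $\sigma$, $\xi=\rho/\sigma$ and $y$.

Let $\calD$ be the algebra of differential operators on $\Xres$ generated by smooth functions and the smooth vector fields tangent to $\zf$ and $\tf$. \emph{Tangency to $\bff$ is not required.} Thus $\calD$ contains $\sigma\partial_\sigma$ and $\Diffb(X)$, which generate it away from $\bff$, and it contains $\partial_\xi$ near $\bff$. Let $\calC^{\beta,\gamma}$ be the space of smooth functions $\psi$ on $(0,\infty)\times X^\circ$ such that
\[
A\psi=O(\sigma^{-\epsilon}\rho_\tf^\beta\rho_\zf^\gamma)\quad\text{for bounded $\sigma$, for all }A\in\calD\text{ and }\epsilon>0 .
\]
Such a function is smooth up to $\bff$. We say that it has order $\beta$ at $\tf$ and order $\gamma$ at $\zf$.

Let $\Gamma$ be one of $\zf,\tf$ and $\Gamma'$ the other. A neighborhood of $\Gamma$ is a product $[0,h_0)_h\times\Gamma$, in which $\Gamma'$ is defined by a function $\eta$ on $\Gamma$:
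\begin{equation}\label{eq:collar}
\begin{array}{llll}
\zf=X: & h=\hat r, & \eta=\rho, & h\partial_h=\sigma\partial_\sigma,\\[2pt]
\tf=[0,1]_\eta\times Y:\quad & h=\sigma+\rho,\quad & \eta=\hat r/(1+\hat r),\quad & h\partial_h=\sigma\partial_\sigma-r\partial_r .
\end{array}
\end{equation}
In both cases $\sigma=h\eta$. Let $\calD(\Gamma)$ be generated by the smooth functions on $\Gamma$ and the vector fields on $\Gamma$ tangent to $\{\eta=0\}$. Let $\calC^b(\Gamma)$ be the Fr\'echet space of $w$ such that $Aw=O(\eta^{b-\epsilon})$ for all $A\in\calD(\Gamma)$ and $\epsilon>0$. In the product neighborhood, each $A\in\calD$ has the form $\sum_jA_j(h)(h\partial_h)^j$, with $A_j(h)\in\calD(\Gamma)$ smooth in $h$. Hence
\begin{equation}\label{eq:central}
[A,h\partial_h]\in h\calD,\qquad Aw=A_0(0)w+h\tilde Aw\quad\text{for $w$ independent of $h$},
\end{equation}
where $\tilde A\in\calD$. We call $A_0(0)$ the \emph{model operator} of $A$ at $\Gamma$.

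An index set is a subset of $\bbC\times\bbN$ with finitely many elements $(z,k)$ in each region $\Re z<N$, which is closed under adding $1$ to $z$ and lowering $k$. We abbreviate $\{(z+j,0):j\in\bbN\}$ to $(z,0)$. The polyhomogeneous space with index sets $\mathcal E,\mathcal F,\mathcal G$ at $\bff,\tf,\zf$ is denoted $\calA^{\mathcal E,\mathcal F,\mathcal G}$; see \cite{Mel92}. Let $\calC_\phg$ be the union of these spaces with $\mathcal E=(0,0)$.

Explicitly, $\psi\in\calC^{\beta,\gamma}$ lies in $\calC_\phg$ when at each $\Gamma\in\{\zf,\tf\}$ it has an expansion
\begin{equation}\label{eq:phg}
\psi\sim\sum_{(z,k)}h^z\log^kh\;\psi_{z,k}
\end{equation}
over the index set of $\Gamma$, with the following properties. Each $\psi_{z,k}$ is polyhomogeneous on $\Gamma$ at $\eta=0$, with the index set of $\Gamma'$, and smooth elsewhere on $\Gamma$. Subtracting the terms with $\Re z<N$ leaves a remainder of order $N$ at $\Gamma$, without lowering the order at $\Gamma'$.

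Asymptotic expansions are unique, so the index sets of such a $\psi$ may be taken in $\{\Re z\geq\beta\}$ at $\tf$ and $\{\Re z\geq\gamma\}$ at $\zf$. Both $\calC^{\beta,\gamma}$ and $\calC_\phg$ are preserved by $\calD$.

\subsection{Operators}
An admissible family has the form
\begin{equation}\label{eq:P}
P(\sigma)=\triangle_g+2i\sigma(1-\chi_0)\partial_r+\frac{i\sigma(d-1)}{r}+L+\sigma Q+\sigma^2V .
\end{equation}
Here $\chi_0\in C_{\mathrm c}^\infty(X^\circ)$, with $1-\chi_0$ supported in the collar, and
\[
L\in\rho^3\Diffb^1(X),\qquad Q\in\rho^2\Diffb^1(X),\qquad V\in\rho^2C^\infty(X).
\]
We work with the rescaled operator
\[
\calP=\calP(\sigma)=r^{(d+3)/2}P(\sigma)\,r^{-(d-1)/2}=\sigma W+B(\sigma),\qquad W=2i(1-\chi_0)r^2\partial_r,
\]
where $B(\sigma)\in\Diffb^2(X)$ is polynomial in $\sigma$ and has the principal symbol of $r^2\triangle_g$.

The coordinate formula for the Laplacian gives $r^2\triangle_g=-\partial_t^2-(d-2)\partial_t+\triangle_Y$ modulo $\rho\Diffb^2$. So, near $Y$,
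\begin{equation}\label{eq:form}
\begin{gathered}
W=2ir\partial_t,\qquad B(\sigma)=B_0+\rho E+\sigma E'(\sigma),\\
B_0=-\partial_t^2+\partial_t+\triangle_Y+\tfrac14(d-1)(d-3).
\end{gathered}
\end{equation}
The operator $E\in\Diffb^2$ has real second order coefficients, and $E'(\sigma)\in\Diffb^1$.

Since $\sigma W$ equals $2i\hat r\partial_t$ near $Y$, and equals $-2i\partial_\xi$ near $\bff$, we have $\calP\in\calD$. Its model operators are $N_\zf=\calP(0)$ and $N_\tf=B_0+2i\hat r\partial_t$, where $\partial_t=\hat r\partial_{\hat r}$ in the latter. We need only their form near the corner $\zf\cap\tf$. With $x=\rho$ and the upper sign on $\zf$, and $x=\hat r$ and the lower sign on $\tf$,
\begin{equation}\label{eq:ind}
N_\Gamma\in I_\Gamma(x\partial_x)+x\calD(\Gamma),\qquad I_\Gamma(z)=\triangle_Y+\tfrac14(d-2)^2-(z\pm\tfrac12)^2 .
\end{equation}

\subsection{The Sommerfeld problem}\label{ss:Somm}
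Let $H_{\mathrm b}^{s,\ell}=\rho^\ell H^s_{\mathrm b}$ be the b-Sobolev spaces, normalized by $H_{\mathrm b}^{0,0}=L^2(X,g)$. The hypotheses of Theorem~\ref{thm:A} are the following.
\begin{itemize}
\item[(H0)] $P(0)$ is injective on $\calA^{d-2}(X)$.
\item[(H1)] For $\sigma>0$, $\ell<-1/2$ and $s>-1/2-\ell$, the operator $P(\sigma)$ is a bijection from $\{u\in H_{\mathrm b}^{s,\ell}:P(\sigma)u\in H_{\mathrm b}^{s,\ell+1}\}$ to $H_{\mathrm b}^{s,\ell+1}$.
\end{itemize}
For the upper sign in \eqref{eq:R}, (H1) refers to $P(-\sigma)$ instead. No uniformity in $\sigma$ is assumed.

Fix $\kappa\in(0,1)$. Let $\langle\cdot,\cdot\rangle$ be the $L^2$ inner product for a smooth positive density on $X^\circ$ that equals $e^{-2\kappa t}\,dt\,d\mathrm{vol}_Y$ near $Y$. Let $H^n_\kappa$, with norm $\|\cdot\|_n$, consist of the functions with $n$ b-derivatives in this $L^2$ space, and put $H_\kappa^\infty=\bigcap_nH_\kappa^n$. By Sobolev embedding on the cylinder,
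\[
H_\kappa^\infty\subset\calA^{-\kappa}(X)\subset H^\infty_{\kappa+\epsilon}.
\]

Multiplication by $r^{(d-1)/2}$ identifies $H_{\mathrm b}^{n,-1/2-\kappa}$ with $H^n_\kappa$. So (H1) implies that, for $\sigma>0$, the operator $\calP(\sigma)$ is injective on $H_\kappa^1$, and that $\calP(\sigma)\psi=F$ has a solution $\psi\in H_\kappa^\infty$ whenever $F\in H^\infty_\kappa$. We denote this solution by $\calP^{-1}F$. By injectivity it does not depend on $\kappa$.

\begin{proposition}\label{prop:est}
Let $\kappa\in(0,1)$ and $\sigma_1>0$. For every sufficiently large even $n$ there is a constant $C$ such that
\[
\|\calP(\sigma)^{-1}F\|_{n+1}\leq C\|F\|_n\qquad\text{for all }F\in H_\kappa^\infty,\ 0<\sigma\leq\sigma_1 .
\]
\end{proposition}

\begin{proof}
In Steps 1 and 2, $v$ is supported in $\{r>r_0\}$ with $r_0$ large, and $v,Wv\in H_\kappa^\infty$. Constants are independent of $v$, $\sigma$ and $r_0$. Integrations by parts are justified by the density of $C_{\mathrm c}^\infty(X^\circ)$ in $H^2_\kappa$.

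\emph{Step 1: the multiplier.} Integrating by parts in $t$ gives
\begin{equation}\label{eq:Hardy}
\Re\langle v,v_t\rangle=\kappa\|v\|_0^2,\qquad\text{and hence}\qquad\kappa\|v\|_0\leq\|v_t\|_0 .
\end{equation}
The same identity holds for $v_t$ and $\nabla_Yv$. Also $Wv\,\bar v_t=2ir|v_t|^2$ is purely imaginary. Therefore
\[
\Re\langle(\sigma W+B_0)v,v_t\rangle=(1-\kappa)\|v_t\|_0^2+\kappa\|\nabla_Yv\|_0^2+\tfrac\kappa4(d-1)(d-3)\|v\|_0^2\gtrsim\|v\|_1^2 .
\]

The second order coefficients of $E$ are real, and in local coordinates
\[
2\Re(v_{ij}\bar v_t)=\Re\big[\partial_i(v_j\bar v_t)+\partial_j(v_i\bar v_t)-\partial_t(v_i\bar v_j)\big].
\]
So an integration by parts gives $|\Re\langle\rho Ev,v_t\rangle|\lesssim r_0^{-1}\|v\|_1^2$. Finally, $|\langle\sigma E'v,v_t\rangle|\lesssim\sigma\|v\|_1\|v_t\|_0$. Thus there are $c,C_0>0$ such that, for $r_0$ large and every $\lambda\geq0$,
\[
\Re\langle(\calP+\lambda\partial_t)v,v_t\rangle\geq c\|v\|_1^2+(\lambda-C_0\sigma^2)\|v_t\|_0^2 .
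\]
Consequently there is a $\sigma_0>0$ such that
\begin{equation}\label{eq:base}
\|v\|_1\lesssim\|(\calP+\lambda\partial_t)v\|_0\qquad\text{if }\sigma\leq\sigma_0\text{ or }\lambda\geq C_0\sigma_1^2 .
\end{equation}

\emph{Step 2: more derivatives.} Let $n=2j\geq\max\{2,C_0\sigma_1^2\}$, and put
\[
\tilde B=rB_0^jr^{-1}=(B_0+2\partial_t-2)^j .
\]
Then $\tilde BW=WB_0^j$ exactly, and $\tilde BB_0=(B_0+n\partial_t)B_0^j$ modulo $\Diffb^n$. Since $\tilde B$ and $B_0^j$ have the same principal symbol, it follows that
\[
\tilde B\calP-(\calP+n\partial_t)B_0^j\in\rho\Diffb^{n+1}+\Diffb^n,
\]
with coefficients polynomial in $\sigma$. The operator $B_0^j$ is elliptic and independent of $t$. Applying \eqref{eq:base} to $B_0^jv$ with $\lambda=n$, we get
\[
\|v\|_{n+1}\lesssim\|B_0^jv\|_1+\|v\|_0\lesssim\|\calP v\|_n+r_0^{-1}\|v\|_{n+1}+\|v\|_n .
\]
By interpolation, $\|v\|_{n+1}\lesssim\|\calP v\|_n+\|v\|_0$ for $r_0$ large.

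It remains to bound $\|v\|_0$. If $\sigma\leq\sigma_0$, then $\|v\|_0\lesssim\|\calP v\|_0$ by \eqref{eq:base}. If $\sigma\geq\sigma_0$, then by \eqref{eq:Hardy}
\[
2\kappa\sigma_0r_0\|v\|_0\leq\|\sigma Wv\|_0\lesssim\|\calP v\|_0+\|v\|_2 .
\]
In both cases, after enlarging $r_0$ once more, $\|v\|_{n+1}\lesssim\|\calP v\|_n$.

\emph{Step 3: compactness.} Fix such an $r_0$, and let $\psi=\calP^{-1}F$. Apply Step 2 to $\psi$ times a cutoff to $\{r>r_0\}$. The rest of $\psi$, and the commutator with the cutoff, are controlled by the interior elliptic estimate. We obtain
\begin{equation}\label{eq:semi}
\|\psi\|_{n+1}\lesssim\|\calP\psi\|_n+\|\psi\|_{L^2(K)}
\end{equation}
for some compact $K\subset X^\circ$.

If the proposition fails, there are $\sigma_i\in(0,\sigma_1]$ and $\psi_i$ with $\|\psi_i\|_{n+1}=1$ and $\|\calP(\sigma_i)\psi_i\|_n\to0$. Along a subsequence, $\sigma_i\to\sigma_*$, and $\psi_i\to\psi_*$ weakly in $H^{n+1}_\kappa$ and strongly in $L^2(K)$. Then $\calP(\sigma_*)\psi_*=0$, and $\psi_*\neq0$ by \eqref{eq:semi}.

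If $\sigma_*>0$, this contradicts (H1). If $\sigma_*=0$, then $\psi_*\in H_\kappa^\infty$, because $\calP(0)=B(0)$ is uniformly elliptic on the cylindrical end. So $\rho^{(d-1)/2}\psi_*$ lies in the kernel of $P(0)$ on $\calA^{(d-1)/2-\kappa}(X)$. As $(d-1)/2-\kappa>0$, this contradicts Lemma~\ref{lem:corner}(ii).
\end{proof}

\section{Conormality, and the analysis at $\bff$}\label{sec:bf}

If $F\in\calC^{\beta,\gamma}$, then $F(\sigma)\in C^\infty(X)$ for each $\sigma>0$, so $\calP^{-1}F$ is defined.

\begin{proposition}\label{prop:con}
If $0<\gamma-\beta<1$, then $\calP:\calC^{\beta,\gamma}\to\calC^{\beta,\gamma}$ is bijective.
\end{proposition}

\begin{proof}
Injectivity follows from (H1). Let $F\in\calC^{\beta,\gamma}$ and $\psi=\calP^{-1}F$. Fix $\epsilon>0$ and $\kappa\in(\gamma-\beta,1)$, let $\sigma$ range over a bounded interval, and write $D=\sigma\partial_\sigma$. Since
\[
\rho_\tf^\beta\rho_\zf^\gamma=\sigma^\gamma(\sigma+\rho)^{\beta-\gamma}\leq\sigma^\gamma\rho^{\beta-\gamma},
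\]
we have $\|D^jF\|_n=O(\sigma^{\gamma-\epsilon})$ for all $j,n$. By Proposition~\ref{prop:est}, $\|\psi\|_n=O(\sigma^{\gamma-\epsilon})$ for all $n$.

Write the equation as $(W+\sigma^{-1}B(\sigma))\psi=\sigma^{-1}F$. In this form only a b-differential operator depends on $\sigma$. Taking differences in $\sigma$ and applying Proposition~\ref{prop:est} shows that $\psi$ is continuous, and then differentiable, for $\sigma>0$ with values in $H_\kappa^\infty$. Moreover
\[
\calP D\psi=(D-1)F+\big(B(\sigma)-\sigma B'(\sigma)\big)\psi .
\]
By induction on $j$, it follows that $\|D^j\psi\|_n=O(\sigma^{\gamma-\epsilon})$ for all $j,n$. Hence
\begin{equation}\label{eq:con}
A\psi=O(\sigma^{\gamma-\epsilon}\rho^{-\kappa})
\end{equation}
for every $A$ in the algebra generated by $D$ and $\Diffb(X)$. Away from $\bff$, where $\rho$ is comparable to $\rho_\tf$, this is the required bound, since $\kappa$ is arbitrarily close to $\gamma-\beta$.

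Near $\bff$, the function $\sigma$ is comparable to $\rho_\tf$, the bound in \eqref{eq:con} is $\sigma^{\gamma-\kappa-\epsilon}\xi^{-\kappa}$, and the equation reads
\begin{equation}\label{eq:transport}
2i\,\partial_\xi\psi=B(\sigma)\psi-F .
\end{equation}
So $\partial_\xi\psi$ also satisfies \eqref{eq:con}. Since $\kappa<1$, integrating from a fixed $\xi>0$ removes the factor $\xi^{-\kappa}$. That is, $\psi$ and all its b-derivatives are $O(\sigma^{\gamma-\kappa-\epsilon})$.

Now $\partial_\xi^jB=\sum_{i\leq j}B_{ij}\partial_\xi^i$, where the $B_{ij}$ are b-differential operators with smooth coefficients. Differentiating \eqref{eq:transport} therefore gives the same bound for each $\partial_\xi^j\psi$ and its b-derivatives, by induction on $j$. Thus $\psi\in\calC^{\beta,\gamma}$.
\end{proof}

\section{Lemma extending the expansion at $\zf$ or $\tf$}\label{sec:step}

\begin{lemma}\label{lem:step}
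Suppose that $\psi\in\calC^{\beta,\gamma}$ and $\calP\psi\in\calC_\phg$. Let $(\beta',\gamma')$ be obtained from $(\beta,\gamma)$ by raising one entry by at most $1$, and suppose that $0<\gamma'-\beta'<1$. Then there is a $\phi\in\calC_\phg\cap\calC^{\beta,\gamma}$ such that $\psi-\phi\in\calC^{\beta',\gamma'}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the face whose order is raised, say from $a$ to $a'\leq a+1$, and let $b$ be the order at the other face. Write $\calC'=\calC^{\beta',\gamma'}$. We use the product structure \eqref{eq:collar}, and a cutoff $\chi=\chi(h)$ supported in $[0,h_0)$ and equal to $1$ near $h=0$. All sums below are finite and run over pairs $(z,k)$ with $a\leq\Re z<a'$.

\emph{The next terms exist.} Since $F=\calP\psi$ lies in $\calC_\phg\cap\calC^{\beta,\gamma}$, we have
\[
F\equiv\chi\sum h^z\log^kh\;\tilde F_{z,k}\pmod{\calC'},
\]
with $\tilde F_{z,k}\in\calC^b(\Gamma)$ polyhomogeneous. Choose a nonzero polynomial $p$ such that $p(h\partial_h)$ annihilates each $h^z\log^kh$ in this sum, and put $T=p(h\partial_h)\circ\chi\in\calD$. Then $TF\in\calC'$. By \eqref{eq:central}, $[\calP,T]\in h\calD$, so $[\calP,T]\psi\in\calC'$ as well. Hence $\calP T\psi\in\calC'$.

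For each $\sigma>0$ the function $T\psi$ is smooth on $X$, so $T\psi=\calP^{-1}(\calP T\psi)$. Proposition~\ref{prop:con} gives
\[
p(h\partial_h)(\chi\psi)\in\calC' .
\]
This is an ordinary differential equation for a function of $h$ with values in $\calC^b(\Gamma)$. By Lemma~\ref{lem:Mellin}, there are $\tilde w_{z,k}\in\calC^b(\Gamma)$ such that
\[
\psi\equiv\phi\pmod{\calC'},\qquad\text{where}\quad\phi=\chi\sum h^z\log^kh\;\tilde w_{z,k}\in\calC^{\beta,\gamma}.
\]

\emph{Their coefficients are polyhomogeneous.} Substituting $h=\sigma/\eta$, we can write
\begin{equation}\label{eq:sigma}
\phi=\chi\sum\sigma^z\log^k\sigma\;w_{z,k},\qquad F\equiv\chi\sum\sigma^z\log^k\sigma\;F_{z,k}\pmod{\calC'},
\end{equation}
where $w_{z,k}\in\calC^{b-\Re z}(\Gamma)$ and the $F_{z,k}$ are polyhomogeneous on $\Gamma$. The operator $\calP$ commutes with functions of $\sigma$, and $\calP\phi-F\in\calC'$. So \eqref{eq:central} shows that, over each point of the interior of $\Gamma$,
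\[
\sum\sigma^z\log^k\sigma\,\big(N_\Gamma w_{z,k}-F_{z,k}\big)=O(\sigma^{a'-\epsilon})+O(\sigma^{a+1-\epsilon})=O(\sigma^{a'-\epsilon})
\]
for every $\epsilon>0$. Every exponent on the left has $\Re z<a'$. Therefore $N_\Gamma w_{z,k}=F_{z,k}$. By Lemma~\ref{lem:corner}(i), each $w_{z,k}$ is polyhomogeneous, and so $\phi\in\calC_\phg$.
\end{proof}

\section{Main proof}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $P$ be admissible and satisfy \textup{(H0)} and \textup{(H1)}. Let $f\in\calA^{((d+3)/2,0),\mathcal F,\mathcal G}$, where $\mathcal F,\mathcal G$ are any index sets. Then
\[
P(\sigma)^{-1}f\in\calA^{((d-1)/2,0),\mathcal I,\mathcal J}
\]
for some index sets $\mathcal I,\mathcal J$. If $\mathcal F\subset\{\Re z\geq3\}$ and $\mathcal G=(0,0)$, then we may take $\mathcal I\subset\{\Re z\geq1\}$ and $\mathcal J=(0,0)\cup\mathcal K$ with $\mathcal K\subset\{\Re z>0\}$.
\end{theorem}

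\begin{proof}
Put $F=r^{(d+3)/2}f\in\calC_\phg$ and $\psi=\calP^{-1}F$, so that $u=P^{-1}f=\rho^{(d-1)/2}\psi$. Since $\rho=\rho_\bff\rho_\tf$, the first assertion says that $\psi\in\calC_\phg$.

Choose $\beta_0$ and $\gamma_0=\beta_0+\frac23$ so negative that $F\in\calC^{\beta_0,\gamma_0}$. By Proposition~\ref{prop:con}, $\psi\in\calC^{\beta_0,\gamma_0}$. Define $(\beta_j,\gamma_j)$ by adding $\frac13$ alternately to the first entry and to the second. Then $\gamma_j-\beta_j\in\{\frac13,\frac23\}$ for all $j$.

Subtracting an element of $\calC_\phg$ from $\psi$ preserves the condition $\calP\psi\in\calC_\phg$. So repeated use of Lemma~\ref{lem:step} gives $\phi_j\in\calC_\phg\cap\calC^{\beta_j,\gamma_j}$ such that
\begin{equation}\label{eq:tail}
\psi-\sum_{j<J}\phi_j\in\calC^{\beta_J,\gamma_J}\qquad\text{for every }J .
\end{equation}
The index sets of $\phi_j$ can be taken in $\{\Re z\geq\beta_j\}$ and $\{\Re z\geq\gamma_j\}$, and $\beta_j,\gamma_j\to\infty$. So, at each face, their union over $j$ is an index set, and each term of an expansion receives contributions from only finitely many $\phi_j$. By \eqref{eq:tail}, the sum of the expansions \eqref{eq:phg} of the $\phi_j$ is an expansion of $\psi$. Thus $\psi\in\calC_\phg$.

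Now suppose that $\mathcal F\subset\{\Re z\geq3\}$ and $\mathcal G=(0,0)$, so that $F\in\calC^{(3-d)/2,0}$. Given $\beta<(3-d)/2\leq0$, choose $\gamma<0$ with $0<\gamma-\beta<1$. Proposition~\ref{prop:con} gives $\psi\in\calC^{\beta,\gamma}$. Hence the exponents of $\psi$ at $\tf$ have real part at least $(3-d)/2$, and those of $u$ have real part at least $1$.

It follows that the expansion of $u$ at $\zf$ can be written as $\sum\sigma^z\log^k\sigma\;u_{z,k}$, with $u_{z,k}\in\calA^{1-\Re z-\epsilon}(X)$ for all $\epsilon>0$. Suppose that $u_{z,k}\neq0$ for some $(z,k)\neq(0,0)$ with $\Re z\leq0$, and take such a pair with $\Re z$ least. Then $u_{z-1,k}=u_{z-2,k}=0$, and $f$ has no $\sigma^z\log^k\sigma$ term. Comparing coefficients in $P(\sigma)u=f$ gives $P(0)u_{z,k}=0$, which contradicts Lemma~\ref{lem:corner}(ii). So $\mathcal J$ has the stated form.
\end{proof}

\begin{remark}
In \cite[Theorem 3]{Sus}, the forcing and the solution are written with finitely many boundary harmonics split off, and the index sets of each piece of the solution are asserted to have the form above, with $\mathcal I\subset\{\Re z>0\}$. This follows at once. Let $\Pi_l$ be the orthogonal projections onto the finitely many spaces of harmonics in question, and let $\zeta\in C_{\mathrm c}^\infty([0,1))$ equal $1$ on $[0,\frac12]$. Each $\Pi_l$ acts only in $y$. So $\zeta(\rho)\Pi_lu$ and $u-\sum_l\zeta(\rho)\Pi_lu$ have the index sets of $u$, and the latter function is orthogonal to those harmonics for $\rho<\frac12$.
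\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $f$ is Schwartz, then $e^{i\sigma\varphi}f$ is smooth on $[0,\infty)\times X$ and vanishes to infinite order at $\rho=0$. Its lift to $\Xres$ is smooth and vanishes to infinite order at $\bff$ and $\tf$. By Theorem~\ref{thm:main}, $u=P(\sigma)^{-1}(e^{i\sigma\varphi}f)$ is polyhomogeneous. This proves the theorem for the lower sign.

The complex conjugate of $P(-\sigma)$ again has the form \eqref{eq:P}, with $\bar L,-\bar Q,\bar V$ in place of $L,Q,V$. So the upper sign follows by conjugation.
\end{proof}

\appendix
\section{Regular singular equations}\label{sec:app}

The two lemmas here are classical; compare \cite[Chapter 5]{Mel93}. Their proofs do not use Proposition~\ref{prop:est} or anything after it.

Let $\calX$ be a Fr\'echet space. Consider smooth functions $v:(0,\infty)\to\calX$ that vanish for large $x$. We say that $v$ has \emph{order} $a$ if $x^{\epsilon-a}(x\partial_x)^jv$ is bounded in $\calX$ for all $j\in\bbN$ and $\epsilon>0$. We say that $v$ has an \emph{expansion to order} $a$ if it differs from a function of order $a$ by a finite sum of terms $\chi(x)x^z\log^kx\;v_{z,k}$. Here $v_{z,k}\in\calX$, and $\chi$ is a cutoff equal to $1$ near $0$.

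\begin{lemma}\label{lem:Mellin}
Let $I(z)$ be a nonzero scalar polynomial, or else let $\calX=C^\infty(Y)$ and $I=I_\Gamma$ as in \eqref{eq:ind}. If $v$ has order $a$ and $I(x\partial_x)v$ has an expansion to order $a'$, then $v$ has an expansion to order $a'$, with exponents in $a\leq\Re z<a'$.
\end{lemma}

\begin{proof}
The Mellin transform $\hat v(z)=\int_0^\infty x^{-z-1}v(x)\,dx$ turns $x\partial_x$ into multiplication by $z$. It is holomorphic for $\Re z<a$, and decays rapidly as $|\Im z|\to\infty$ in closed vertical strips there.

The transform of $\chi x^{z_0}\log^kx$ extends meromorphically to $\bbC$, with a pole only at $z_0$ and with the same decay. This is because $(x\partial_x-z_0)^{k+1}$ maps that function into $C_{\mathrm c}^\infty((0,\infty))$. So $I(z)\hat v(z)$ extends meromorphically to $\Re z<a'$, with finitely many poles and rapid decay.

The inverse $I(z)^{-1}$ is meromorphic. In each vertical strip it has finitely many poles and is bounded for large $|\Im z|$. This is clear for a scalar polynomial. For $I_\Gamma$ it holds on every Sobolev space of $Y$, by the spectral theorem: the eigenvalues of $I_\Gamma(z)$ are $\nu^2-(z\pm\frac12)^2$, where $\nu$ runs through a discrete set of positive numbers, and they have modulus at least $|\Im z|^2$.

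Therefore $\hat v$ also extends to $\Re z<a'$, with finitely many poles and rapid decay. In the inversion formula
\[
v(x)=\frac1{2\pi i}\int_{\Re z=c}x^z\hat v(z)\,dz\qquad(c<a),
\]
move the contour to $\Re z=a'-\epsilon$, for small $\epsilon>0$. The residues give the finite sum. The remaining integral and all its $x\partial_x$ derivatives are $O(x^{a'-\epsilon})$.
\end{proof}

\begin{lemma}\label{lem:corner}
\textup{(i)} Let $\Gamma\in\{\zf,\tf\}$. If $w\in\calC^b(\Gamma)$ for some $b$ and $N_\Gamma w$ is polyhomogeneous, then $w$ is polyhomogeneous.

\textup{(ii)} Under \textup{(H0)}, the operator $P(0)$ is injective on $\calA^\delta(X)$ for every $\delta>0$.
\end{lemma}

\begin{proof}
(i) Cut $w$ off to a neighborhood of the corner, obtaining a function $v$ of $x$ with values in $C^\infty(Y)$. By \eqref{eq:ind},
\[
I_\Gamma(x\partial_x)v=N_\Gamma v+xAv,\qquad A\in\calD(\Gamma),
\]
and $N_\Gamma v$ has an expansion to every order. If $v$ has an expansion to order $a$, then the right side has one to order $a+1$. By Lemma~\ref{lem:Mellin}, so does $v$. Starting from $a=b$, induction gives an expansion to every order.

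(ii) Let $u\in\calA^\delta(X)$ solve $P(0)u=0$. By (i), applied to $r^{(d-1)/2}u$, there is an expansion $u\sim\sum\rho^z\log^k\rho\;u_{z,k}(y)$. If all terms vanish, then $u\in\calA^{d-2}(X)$. Otherwise, let $z$ be an exponent of least real part, so that $\Re z>0$, and let $k$ be the largest integer with $u_{z,k}\neq0$. We have
\[
r^2P(0)\in J(\rho\partial_\rho)+\rho\Diffb^2,\qquad J(z)=\triangle_Y-z(z-d+2).
\]
Hence $J(z)u_{z,k}=0$. So $z(z-d+2)\geq0$, which forces $z$ to be real and $z\geq d-2$.

If $k\geq1$, the next coefficient satisfies $J(z)u_{z,k-1}=k(2z-d+2)u_{z,k}$. The right side is a nonzero element of the kernel of the self-adjoint operator $J(z)$, so this is impossible. Thus $k=0$, and again $u\in\calA^{d-2}(X)$. By (H0), $u=0$.
\end{proof}

\end{document}
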